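\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{deff}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large Symplectic Wronskians and Duality}
\vspace{0.5cm}

{\bf Introduction}.

In the works \cite{N1,N2,N3} S.~Novikov built a scattering theory on graphs around a Wronskian whose values are 1-chains. The paper \cite{N3} treats real symmetric operators of any finite order on vector-valued functions. Its main result comes in three parts.

1. The {\bf Symplectic Wronskian} of two solutions of $L\psi=\lambda\psi$ on a locally finite simplicial complex is an open 1-cycle (\cite{N3}, Theorem 1).

2. On a graph with tails, the asymptotic values of the solutions fill a {\bf Lagrangian plane of half dimension} (\cite{N3}, Theorem 4).

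3. The {\bf Scattering Matrix} is unitary and symmetric (\cite{N3}, Theorem 5).

We prove all three, as Theorems 1, 3 and 4 below, without using any result of those papers. The principal simplification concerns the second part. In \cite{N3} the product is shown to vanish on the plane by decomposing a cycle into differences of tails. The dimension then comes from a separate count of equations, which is stated without proof and needs care (Remark 1). We replace both steps by one chain of equivalences, which shows that the plane equals its own orthogonal complement (Theorem 2). This chain involves no homology, no count of equations and no elimination of interior unknowns. It does not even involve the tails, so it holds on every locally finite complex.

The other two parts already had short proofs, and the gain there is smaller. The first is still Green's identity, but it becomes the observation that a certain matrix has zero row and column sums, with no regrouping of terms along edges. In the third we obtain symmetry as Novikov does, and unitarity by the familiar conservation of current.

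The ideas used have the following origins. The link between selfadjoint extensions and Lagrangian planes is attributed in \cite{N2} to I.~Gelfand. The closest relative of Theorem 2 is the theorem of Booss-Bavnbek and Furutani \cite{BF} that Cauchy data are Lagrangian in the quotient of the maximal domain of an operator by the minimal one. We borrow this quotient, together with the standard principle that the range of a symmetric operator is the annihilator of its kernel. In Hilbert space this principle needs a closed range. For the pairing of finitely supported functions with arbitrary ones it needs no hypothesis. That duality goes back to Toeplitz \cite{T}, and was applied to surjectivity problems on graphs in \cite{Ka,KoS}. Analogs of the second part are known for metric graphs \cite{H} and for finite networks \cite{S,J}. What we contribute is the use of this duality in Novikov's problem. The nonlinear theorem announced in the appendix of \cite{N3} is the subject of \cite{NS} and is not considered here.

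\vspace{0.4cm}
\centerline{\Large 1. Operators of finite order.}
\centerline{\Large The Symplectic Wronskian as a cycle.}
\vspace{0.2cm}

Let $\Gamma$ be a locally finite graph. This covers operators on the simplices of all dimensions of a locally finite complex $K$: take for $\Gamma$ the 1-skeleton of the barycentric subdivision, whose vertices are the simplices of $K$.

Let $C$ be the space of all $\mathbb C^d$-valued functions on the vertices, and $C_0$ the subspace of finitely supported ones. A {\bf real symmetric operator of finite order} has the form
$$(Lu)(x)=\sum_y b_{xy}u(y),\qquad b_{yx}=b_{xy}^t,$$
where the matrices $b_{xy}$ are real and vanish when the distance from $x$ to $y$ exceeds a fixed number $r$. Fix $\lambda\in\mathbb C$, put $A=L-\lambda$, and denote the coefficients of $A$ by $a_{xy}=a_{yx}^t$. A {\bf solution} is a function $\psi\in C$ with $A\psi=0$.

Put $(u,v)=\sum_x u(x)\cdot v(x)$ whenever one factor lies in $C_0$. All products are bilinear, with no complex conjugation. We have $AC_0\subset C_0$ and
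\begin{equation}\label{sym}
(Af,v)=(f,Av),\qquad f\in C_0,\ v\in C.
\end{equation}

For $x,y$ at distance at most $r$ choose a shortest path $[xy]$, viewed as a 1-chain, so that $\partial[xy]=y-x$ and $[yx]=-[xy]$.

\begin{deff}
The {\bf Symplectic Wronskian} of $u,v\in C$ is the following sum over ordered pairs:
\begin{equation}\label{W}
W(u,v)=\sum_{x,y}m_{xy}\,[xy],\qquad m_{xy}=u(x)\cdot a_{xy}v(y).
\end{equation}
\end{deff}

The pairs $(x,y)$ and $(y,x)$ together give $\{u(x)\cdot b_{xy}v(y)-v(x)\cdot b_{xy}u(y)\}[xy]$. So this is Definition 1 of \cite{N3}, with its evident misprints corrected. Only finitely many of the paths meet a given vertex. Hence $W$ is a well-defined, possibly infinite, chain, and its boundary can be computed term by term. The row and column sums of the matrix $m$ are
\begin{equation}\label{sums}
\sum_y m_{xy}=u(x)\cdot(Av)(x),\qquad \sum_x m_{xy}=(Au)(y)\cdot v(y).
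\end{equation}

\begin{theo}
The chain $W(u,v)$ is bilinear and skew-symmetric in $u,v$. If $u$ and $v$ are solutions, then $\partial W(u,v)=0$.
\end{theo}

Proof. The matrix $m$ is bilinear in $u,v$. Exchanging them transposes $m$, and so changes the sign of $W$. For solutions all the sums (\ref{sums}) vanish, whence $\partial W=\sum_{x,y}m_{xy}(y-x)=0$. \done

\vspace{0.4cm}
\centerline{\Large 2. Lagrangian Planes and Scattering}
\vspace{0.2cm}

For the moment $\Gamma$ remains arbitrary.

\begin{deff}
The space of {\bf solutions near infinity} and its skew product are
$$H=\{u\in C:\ Au\in C_0\}/C_0,\qquad \langle u,v\rangle=(u,Av)-(Au,v).$$
The subspace $\Lambda\subset H$ consists of the classes $[\psi]$ of the solutions.
\end{deff}

By (\ref{sym}) the product depends only on the classes of $u$ and $v$.

\begin{theo}
$\Lambda^{\perp}=\Lambda$.
\end{theo}

Proof. Every linear functional on $C_0$ has the form $(\,\cdot\,,\psi)$ with $\psi\in C$. By (\ref{sym}) it vanishes on $AC_0$ exactly when $\psi$ is a solution. Like any linear subspace, $AC_0$ is the common kernel of the functionals vanishing on it. Therefore
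\begin{align*}
[u]\in\Lambda^\perp&\iff (Au,\psi)=0\ \mbox{ for all solutions }\psi\\
&\iff Au=Af\ \mbox{ for some }f\in C_0\\
&\iff [u]\in\Lambda.\tag*{$\square$}
\end{align*}

To obtain Novikov's statement we have only to recognize $H$ as his asymptotic space. Suppose that $\Gamma$ consists of a finite part and $N$ {\bf tails}. Each tail is one half of a graph carrying a free $\mathbb Z$-action with finite quotient. In a given tail pick one vertex from each orbit, and call the set of their $n$-th translates the {\bf level} $n$. Collect the values of $u$ on this level into one vector $u_n\in\mathbb C^l$. An edge changes the level by a bounded amount, so for large $n$
$$(Au)_n=\sum_{|p-n|\le k}a_{np}u_p,\qquad a_{pn}=a_{np}^t .$$
We allow $k=k_j\ge1$ and $l=l_j$ to depend on the number $j$ of the tail. We assume that $\det a_{n,n+k}\ne0$ for large $n$. This belongs to the setting of \cite{N3}, where the transfer matrices exist and the asymptotic space is symplectic.

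Let $H_j$ be the space of sequences satisfying $(Au)_n=0$ for large $n$ in the tail $j$, two sequences being identified if they eventually agree. Any $2k$ consecutive values far out determine exactly one element of $H_j$, so $\dim H_j=2k_jl_j$. The {\bf Wronskian in the tail} is the coefficient of the edge $[n,n+1]$ in the chain (\ref{W}) formed on the line of levels:
\begin{equation}\label{om}
\omega_j(u,v)=\sum_{p\le n<q}(m_{pq}-m_{qp}),\qquad m_{pq}=u_p\cdot a_{pq}v_q .
\end{equation}
Passing from $n-1$ to $n$ adds $\sum_q(m_{nq}-m_{qn})$, which for $u,v\in H_j$ and large $n$ is zero by (\ref{sums}). Novikov's asymptotic space is $H^{as}=\bigoplus_j H_j$ with the product $\sum_j\omega_j$. The {\bf asymptotic value} of a solution is the collection of its restrictions to the tails.

\begin{theo}
For every $\lambda\in\mathbb C$ the product on $H^{as}$ is nondegenerate, and the asymptotic values of the solutions form a Lagrangian subspace of dimension $\frac12\dim H^{as}=\sum_jk_jl_j$. For tails of the same type this number is $Nkl$.
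\end{theo}

Proof. Restriction to the tails identifies $H$ with $H^{as}$, the inverse being extension by zero. It takes $\Lambda$ to the set of asymptotic values. Let $X$ be the finite set of vertices left after deleting the levels above $n$ in all tails. The terms $m_{xy}-m_{yx}$ with $x,y\in X$ cancel in pairs, so for large $n$ formula (\ref{sums}) gives
$$\sum_j\omega_j(u,v)=\sum_{x\in X}\sum_{y\notin X}(m_{xy}-m_{yx})=\sum_{x\in X}\sum_{y}(m_{xy}-m_{yx})=\langle u,v\rangle .$$

To check nondegeneracy, let $[u]\in H$, and take a tail, a large $n$ and $\xi\in\mathbb C^l$. Forward recursion gives a function $v$, supported on the levels $\ge n+k$ of this tail, such that $Av$ equals $\xi$ on the level $n$ and zero elsewhere. Then $(Au,v)=0$ and $\langle u,v\rangle=u_n\cdot\xi$. So $[u]\perp H$ forces $u\in C_0$.

By Theorem 2 the product vanishes on $\Lambda$, and $\dim\Lambda=\dim\Lambda^\perp=\dim H-\dim\Lambda$. \done

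\begin{rem}
\rm Comparing the numbers of unknowns and equations shows that there are at least $Nkl$ independent solutions. This does not bound $\dim\Lambda$ from below, because some solutions may vanish in all tails. For instance, on the half-line $n\ge-1$ take the nonsymmetric operator
$$(Au)_{-1}=u_0,\qquad (Au)_0=u_1,\qquad (Au)_n=u_{n-1}+u_{n+1}\quad(n\ge1).$$
Here $Nkl=1$, but every solution is supported at $-1$, so $\Lambda=0$. A proof by counting must therefore use the symmetry a second time to account for such solutions. Theorem 2 requires no separate treatment of them.
\end{rem}

No convergence of the coefficients has been used so far. For scattering, suppose that in each tail the coefficients $a_{n,n+s}$ have limits as $n\to\infty$, the limit of $a_{n,n+k}$ being invertible. Let $H_j^\infty$ be the space of solutions of the limiting equation, and $T_j$ the shift $n\mapsto n+1$ acting on it. Let $\omega$ be the sum of the limiting Wronskians (\ref{om}) on $H^\infty=\bigoplus_jH_j^\infty$. This product is invariant under the shifts. It is nondegenerate by Theorem 3, applied to the limiting operators on half-lines.

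Let $\lambda$ be real and {\bf noncritical}, meaning that each $T_j$ has simple eigenvalues. By invariance and nondegeneracy, an eigenvector $w$ of $T_j$ with eigenvalue $\mu$ pairs nontrivially with the eigenvector of $T_j$ for $\mu^{-1}$, and with no other. If $|\mu|=1$, this partner is $\bar w$. So $\omega(w,\bar w)\neq0$, and this number is imaginary because $\omega$ is real and skew. After scaling $w$, and exchanging it with $\bar w$ if necessary, it equals $i$. Taking one $w$ from each such pair in each tail, we obtain the {\bf incoming waves} $w_1,\dots,w_\nu$ and the {\bf outgoing waves} $\bar w_1,\dots,\bar w_\nu$, with
\begin{equation}\label{norm}
\omega(w_\alpha,w_\beta)=\omega(\bar w_\alpha,\bar w_\beta)=0,\qquad \omega(w_\alpha,\bar w_\beta)=c\,\delta_{\alpha\beta}.
\end{equation}
Here $c=i$, but as in \cite{N3} any common constant $c\ne0$ will do.

\begin{deff}
Let $e_1,\dots,e_\nu$ be solutions on $\Gamma$ such that in the tails
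$$e_\alpha=w_\alpha+\sum_\beta S_{\alpha\beta}\bar w_\beta+o(1),\qquad n\to\infty .$$
Then $S$ is called the {\bf Scattering Matrix}.
\end{deff}

For the generic nonsingular $\lambda$ of \cite{N3} such solutions exist by definition. Their decaying components are absorbed in the term $o(1)$.

\begin{theo}
The matrix $S$ is symmetric and unitary.
\end{theo}

Proof. The operator $A$ is real, so the functions $\bar e_\beta$ are solutions too. The sum (\ref{om}) has a bounded number of terms, all near the level $n$, and the waves are bounded. Letting $n\to\infty$, we may thus replace the coefficients by their limits and discard the terms $o(1)$. Theorem 3 and (\ref{norm}) give
\begin{align*}
0&=\langle e_\alpha,e_\beta\rangle=c\,(S_{\beta\alpha}-S_{\alpha\beta}),\\
0&=\langle e_\alpha,\bar e_\beta\rangle=c\,\Big(\delta_{\alpha\beta}-\sum_\gamma S_{\alpha\gamma}\bar S_{\beta\gamma}\Big).\tag*{$\square$}
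\end{align*}

\vspace{0.4cm}
\centerline{\bf Appendix}
\vspace{0.2cm}
\centerline{\Large Rapid Convergence and the Existence of $S$}
\vspace{0.2cm}

The proofs above do not depend on this appendix. In \cite{N3} the coefficients are assumed to converge rapidly, at an unspecified rate, and $H_j$ is not distinguished from $H_j^\infty$. For eventually constant coefficients these spaces coincide. In general the following standard estimate identifies them, so Theorem 3 may equally be read in $H^\infty$.

Fix a tail and put $U_n=(u_{n-k+1},\dots,u_{n+k})$. Write the equation as $U_{n+1}=T(n)U_n$ and the limiting equation as $U_{n+1}=TU_n$. Choose $\rho>1$ with $\|T^{\pm1}\|\le\rho$.

\begin{lem}
Suppose that the coefficients differ from their limits by $O(\rho^{-4n})$. Then there is an isomorphism $u\mapsto u^\infty$ of $H_j$ onto $H_j^\infty$ which preserves the Wronskian and satisfies $u_n-u_n^\infty\to0$. It is real for real $\lambda$.
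\end{lem}

Proof. We have $T(n)-T=O(\rho^{-4n})$. So $Y_n=T^{-n}U_n$ satisfies $Y_{n+1}=(1+E_n)Y_n$ with $E_n=O(\rho^{-2n})$. The product of the matrices $1+E_n$ over large $n$ converges to an invertible matrix. Hence $Y_n=Y+O(\rho^{-2n})$, and $u\mapsto Y$ is an isomorphism. Define $u^\infty$ by $U_n^\infty=T^nY$. Then $U_n-U_n^\infty=O(\rho^{-n})$.

Formula (\ref{om}) reads $\omega_j(u,u')=U_n^tJ_nU'_n$, where $J_n=J+O(\rho^{-4n})$ and $T^tJT=J$. This equals $Y_n^t(J+O(\rho^{-2n}))Y'_n$, which tends to $Y^tJY'$. \done

The usual symplectic reduction now shows that the nonsingularity conditions of \cite{N3} can be dropped. For metric graphs the corresponding fact is due to Kostrykin and Schrader \cite{KS}.

\begin{cor}
If the hypothesis of Lemma 1 holds in all tails, then the Scattering Matrix exists at every real noncritical $\lambda$.
\end{cor}

Proof. Identify $H$ with $H^\infty$. Let $H_-$ be the span of the eigenvectors with $|\mu|<1$. Then $B=H_-^\perp$ is spanned by $H_-$ and the waves, and $\dim\Lambda=\frac12\dim H=\dim H_-+\nu$. The space $\Lambda\cap B=(\Lambda+H_-)^\perp$ has dimension $\nu+\dim(\Lambda\cap H_-)$, so its image $R$ in $B/H_-$ has dimension $\nu$. If $\sum_\beta t_\beta\bar w_\beta\in R$, pair the corresponding solution with its conjugate to get $c\sum_\beta|t_\beta|^2=0$. Thus $R$ projects injectively, and hence bijectively, onto the span of the incoming waves. This gives the solutions $e_\alpha$. \done

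\end{document}
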